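\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\z}{\bar z}
\newcommand{\rp}{\operatorname{Re}}
\newcommand{\ip}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\boxx}{\rule{2.12mm}{3.43mm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eliminating elliptic CR singularities]{Eliminating elliptic CR
singularities of real $n$-manifolds in complex $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For $n\ge3$, a compact real $n$-submanifold of a complex
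  $n$-manifold is isotopic to one with only hyperbolic CR
  singularities if and only if two explicit complex vector bundles are
  isomorphic.  In particular, a compact orientable $n$-manifold has
  such an embedding in $\co^n$ exactly when its complexified tangent
  bundle is trivial.  This settles, for all manifolds of dimension at
  least three, the problem of avoiding elliptic points that Webster
  raised for the $4$-sphere.  For even $n$, the possible elliptic and
  hyperbolic loci are also determined.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real $n$-manifold $M$ in a complex $n$-manifold $X$ is ``CR
singular'' where its tangent space contains a complex line.  The
quadratic terms of the defining equations divide the nondegenerate CR
singular points into two kinds, ``elliptic'' and ``hyperbolic.''  Near
an elliptic point there are small analytic discs with boundary on $M$
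(\cite{bishop}), so $M$ is not locally polynomially convex there.  This
article determines when a compact $M$ can be moved by an isotopy so that
only hyperbolic points remain.

For $n=2$ the answer is classical, and the $2$-sphere in $\co^2$ cannot
be moved in this way.  In higher dimensions the singular points are not
isolated, and Webster asked whether $S^4$ can be embedded in $\co^4$
without elliptic points (see \cite{webster}, \cite{ss}).  Such an
embedding was recently constructed by Slapar and Strle \cite{ss}.  We
solve the problem for every compact $M$ and every $X$ of dimension
$n\ge3$.  If $L$ is the line bundle
$\det(TX|_M)\otimes\det(TM\otimes\co)^{-1}$, the main result is that
the isotopy exists if and only if
\begin{equation}\label{eq0}
  TX|_M\oplus L\ \cong\ (TM\otimes\co)\oplus L^2.
\end{equation}
When (\ref{eq0}) fails, an open dense set of the embeddings in the
isotopy class have elliptic points.  For orientable $M$ in $\co^n$, the
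condition says that $TM\otimes\co$ is trivial, so it holds for every
sphere $S^n$ with $n\ge3$.

The starting point is Coffman's observation (\cite{coffman} \S4), for
submanifolds of real codimension two, that the quadratic coefficients
at a CR singular point are the derivative of the Gauss map transverse
to the complex subspaces, and that one determinant gives both
transversality and the index.  In Section \ref{local} we use this
determinant to define elliptic and hyperbolic points for bundle maps
which need not be differentials.  The problem for bundle maps is solved
in Section \ref{top}.  In Section \ref{emb}, the same calculation is
used in reverse, to choose quadratic terms with a prescribed derivative,
and Gromov's theorem on totally real embeddings then turns a bundle map
into an embedding.  The main theorems are proved in Section \ref{main},
applied to examples in Section \ref{ex}, and summarized in Section
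\ref{sum}.

\section{Quadratic invariants of CR singularities}\label{local}

Throughout, $M$ is a compact, connected, smooth $n$-manifold without
boundary, not necessarily orientable.  $X$ is a complex $n$-manifold
with complex structure operator $J$, and $f:M\to X$ is a smooth
embedding.  Isotopies are smooth families of embeddings.  We use the
complex vector bundles
$$E=TM\otimes\co,\qquad F=f^*TX,\qquad L=\det F\otimes(\det E)^{-1},$$
and write $\co^r$ for the trivial bundle of rank $r$.

\subsection{Local equations}\label{le}

\

Suppose the largest complex subspace of the tangent space at $p$ has
dimension $k\ge1$.  There are holomorphic coordinates
$(z,x+iy,w)\in\co^k\times\co^{n-2k}\times\co^k$, centered at $f(p)$, in
which the submanifold is a graph
\begin{equation}\label{eq1}
  w=h(z,\z,x),\qquad y=\varphi(z,\z,x),\qquad h,\varphi=O(2).
\end{equation}
Here $O(d)$ means vanishing to order at least $d$ at the origin.  When
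$k=1$, write
$$h(z,\z,0)=Qz^2+Rz\z+S\z^2+O(3),\qquad
\Gamma=\left(\begin{array}{cc}R&2S\\2\bar S&\bar R\end{array}\right).$$
The point is ``elliptic'' if $k=1$ and $\det\Gamma=|R|^2-4|S|^2>0$, and
``hyperbolic'' if $k=1$ and $\det\Gamma<0$.  In terms of the Bishop
invariant $\gamma=|S|/|R|$, these are the cases $0\le\gamma<\frac12$
and $\frac12<\gamma\le\infty$.  As in \cite{coffman} \S4, $\det\Gamma$
is the determinant of the real linear map
\begin{equation}\label{eq2}
  z\mapsto Rz+2S\z.
\end{equation}

The complex Jacobian determinant of the parametrization (\ref{eq1}),
with respect to $(z,x,\z)$, is found by eliminating the first two
blocks.  It is
\begin{equation}\label{eq3}
  \det(I+i\varphi_x)\cdot
  \det\left(h_{\z}-ih_x(I+i\varphi_x)^{-1}\varphi_{\z}\right)
  =(1+O(1))\det\left(h_{\z}+O(2)\right).
\end{equation}
So for $k=1$, the map (\ref{eq2}) is the derivative of the Jacobian
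along the complex tangent line.

\subsection{Singularities of bundle maps}\label{bm}

\

By a ``bundle map'' we mean a smooth real linear map $\mu:TM\to F$,
covering the identity of $M$ and injective on each fiber.  Homotopies of
bundle maps are through bundle maps.  Let $\mu^c:E\to F$ be the complex
linear extension of $\mu$, and let $\delta_\mu=\det\mu^c$, a section of
$L$.  The subspace
$$H_p=\{u\in T_pM:J\mu(u)\in\mu(T_pM)\}$$
has a complex structure $I$, defined by $\mu(Iu)=J\mu(u)$, and
\begin{equation}\label{eq4}
  \ker\mu^c_p=\{u+iIu:u\in H_p\}\cong\overline{H_p}.
\end{equation}
The zeros of $\delta_\mu$ are the points where $H_p\ne0$.  At a zero,
the derivative $d\delta_\mu:T_pM\to L_p$ is well defined.

\begin{defn}\label{def1}
  A zero $p$ of $\delta_\mu$ is ``elliptic'' if $\dim_\co H_p=1$ and
  $d\delta_\mu:H_p\to L_p$ is an orientation-preserving real
  isomorphism.  It is ``hyperbolic'' if $\dim_\co H_p=1$ and this map is
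  an orientation-reversing isomorphism.  The bundle map is
  ``nonparabolic'' if every zero is elliptic or hyperbolic, and an
  embedding is nonparabolic if its differential is.
\end{defn}

By (\ref{eq2}) and (\ref{eq3}), this agrees with Subsection \ref{le}
when $\mu=df$.  Any nonzero real linear map between complex lines can be
written in the form (\ref{eq2}), and we call $|S|/|R|$ its Bishop
invariant.

If $\mu$ is nonparabolic, the zero set $N$ of $\delta_\mu$ is a compact
submanifold of codimension two, and
\begin{equation}\label{eq5}
  TM|_N=TN\oplus H.
\end{equation}
It is the disjoint union of the ``elliptic locus'' $N_+$ and the
``hyperbolic locus'' $N_-$, either of which may be empty.  Both are
co-oriented by $d\delta_\mu$ and the complex orientation of $L$.

Composing $\mu$ with a complex linear automorphism of $F$ multiplies
$\delta_\mu$ by a nowhere zero function, and does not change $H$, $I$,
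or the co-oriented loci.  Given an isotopy $f_t$, we always identify
$f_t^*TX$ with $F$ by parallel transport for a fixed complex linear
connection.  Then $df_t$ is a homotopy of bundle maps.

\subsection{Small perturbations}

\begin{lem}\label{pert}
  The embeddings with an elliptic point form an open set in the $C^2$
  topology, and so do the embeddings with only hyperbolic CR singular
  points.  If $f$ has a CR singular point which is not hyperbolic, then
  $f$ is a $C^\infty$ limit of embeddings with an elliptic point.
\end{lem}
\begin{proof}
  Transverse zeros of $\delta_{df}$ persist under $C^2$-small changes
  of $f$, the dimension of $H_p$ is upper semicontinuous, and
  $\det\Gamma$ is continuous.  With compactness of $M$, this gives the
  first statement.

  For the second, use the coordinates (\ref{eq1}), with all changes cut
  off outside a neighborhood of the point.  If $k=1$ then $|R|\ge2|S|$,
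  and it is enough to increase $|R|$ slightly.  If $k\ge2$, some nonzero
  linear function of $w$ vanishes on the vector
  $h_{\z_1\z_1}(0)\in\co^k$, so we may assume the first component
  satisfies $h^1_{\z_1\z_1}(0)=0$.  Add $\tau z_1\z_1$ to $h^1$, and add
  $\tau\z_j$ to $h^j$ for $2\le j\le k$.  For $\tau\ne0$ the complex
  tangent space at the origin is now the $z_1$ line.  Formula
  (\ref{eq3}) still holds, and the derivative of the Jacobian along that
  line is
  $$z_1\mapsto\tau^{k-1}\left(h^1_{z_1\z_1}(0)+\tau\right)z_1.$$
  This is complex linear and nonzero for small $\tau\ne0$, so the point
  is elliptic.
\end{proof}

\subsection{The $n=2$ case, and other earlier results}\label{earlier}

\

For an oriented surface $M$ in a complex surface, the formulas of
\cite{bishop} and \cite{lai} count elliptic points minus hyperbolic
points.  By the cancellation theorem of Eliashberg and Harlamov
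(\cite{eh}, \cite{for}), they give the only obstruction: $M$ is isotopic
to a surface with only hyperbolic points if and only if
\begin{equation}\label{eq6}
  \chi(M)+M\cdot M+|c_1(X)\cdot M|\le0.
\end{equation}
The cancellation theorem was extended to real codimension two in all
dimensions by \cite{slapar}.  In that setting the singular points are
again isolated.

For $n$-manifolds in $\co^n$, formulas relating the CR singular locus to
the Euler and Pontrjagin numbers are due to \cite{webster}.  The
question of when all CR singularities can be removed is treated by
\cite{gromov} and \cite{audin}; the only spheres for which this is
possible are $S^1$ and $S^3$.  The links which occur as CR singular
sets of oriented $3$-manifolds in $\co^3$ were determined by \cite{kt}.
The closest result to ours is Theorem 1.1 of \cite{ss}: the standard
$S^4\subseteq\co^4$ is isotopic to an embedding whose CR singular locus
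is a connected surface of genus two, consisting of hyperbolic points.

\section{The problem for bundle maps}\label{top}

We recall three standard facts (see \cite{hus}).
\begin{enumerate}
\item[(T1)] Two stably isomorphic complex vector bundles over $M$, of
  the same rank $r\ge n/2$, are isomorphic.
\item[(T2)] The space $V_{m,r}$ of injective linear maps
  $\re^r\to\re^m$ is $(m-r-1)$-connected.  For odd $n\ge3$,
  $\pi_n(V_{2n,n})=\zz/2$.
\item[(T3)] A compact co-oriented submanifold of codimension two is the
  transverse zero set, with its co-orientation, of a section of a
  complex line bundle.  This bundle is unique up to isomorphism.
\end{enumerate}
For disjoint co-oriented submanifolds $N_+$, $N_-$ of codimension two,
$L_+$ and $L_-$ will denote the line bundles from (T3).  Note that $L_+$
is trivial on $M\setminus N_+$, and $L_-$ is trivial on
$M\setminus N_-$.

\subsection{A bordered determinant}\label{bd}

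\

The adjugate of $\mu^c$ is a complex linear map
$\adj\mu^c:F\to E\otimes L$.  Where $\mu^c$ has rank $n-1$, the
adjugate has rank one and its image is $\ker\mu^c\otimes L$.

\begin{prop}\label{nec}
  Let $\mu$ be nonparabolic with singular locus $N$, and let $A$ be a
  complex line bundle on $M$ with $A|_N\cong\ker\mu^c$.  Then
  $F\oplus A\cong E\oplus(A\otimes L)$.
\end{prop}
\begin{proof}
  Put $B=A\otimes L$.  Choose a complex linear map $a:E\to A$ which,
  over $N$, is an isomorphism on $\ker\mu^c$.  Then
  $a\circ\adj\mu^c:F\to B$ is onto over $N$, so there is a map
  $b:B\to F$ such that the function $u=-a\circ\adj\mu^c\circ b$ equals
  $1$ on $N$.  Choose a Hermitian metric on $L$, and let $\delta^*$ be
  the section of $L^{-1}=\Hom(B,A)$ dual to $\delta_\mu$.  For $t>0$,
  the map
  $$\left(\begin{array}{cc}\mu^c&b\\a&t\delta^*\end{array}\right):
  E\oplus B\to F\oplus A$$
  has determinant $t|\delta_\mu|^2+u$, by the formula for a bordered
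  determinant.  The real part of this function is positive on a
  neighborhood of $N$ independent of $t$, and on the compact complement
  when $t$ is large.
\end{proof}

\begin{cor}\label{nec2}
  If $\mu$ is nonparabolic with loci $N_\pm$, then
  $L\cong L_+\otimes L_-$ and
  \begin{equation}\label{eqK}
    F\oplus(L_+^{-1}\otimes L_-)\ \cong\ E\oplus L_-^2.
  \end{equation}
\end{cor}
\begin{proof}
  The first statement follows from (T3).  Complex line bundles which
  are isomorphic as oriented real bundles are isomorphic, so Definition
  \ref{def1} and (\ref{eq4}) give
  \begin{equation}\label{eq7}
    \ker\mu^c\cong L^{-1}\mbox{ over }N_+,\qquad
    \ker\mu^c\cong L\mbox{ over }N_-.
  \end{equation}
  Hence Proposition \ref{nec} applies with $A=L_+^{-1}\otimes L_-$.
\end{proof}

\begin{rem}
  At a hyperbolic point of a real analytic $M$ the coefficient $S$ is
  nonzero, so the complexified parametrization is a fold (compare
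  \cite{coffman} \S5).  The bundles $L$ and $L^2$ in (\ref{eq0})
  correspond to the source and target of the model $\z\mapsto\z^2$.
\end{rem}

\subsection{Bundle maps with given loci}

\begin{prop}\label{suf}
  Let $N_+$, $N_-$ be disjoint, compact, co-oriented submanifolds of
  codimension two satisfying \mbox{\rm (\ref{eqK})}.  Then there is a
  nonparabolic bundle map $\mu$ with these loci, for which
  $d\delta_\mu|_H$ is complex linear over $N_+$ and antilinear over
  $N_-$.
\end{prop}
\begin{proof}
  Put $N=N_+\cup N_-$, $A=L_+^{-1}\otimes L_-$, and $B=L_-^2$.  The
  product of the sections from (T3) is a section $\delta$ of
  $L_+\otimes L_-=\Hom(A,B)$, vanishing transversely along $N$.  Choose
  a complement $H$ to $TN$ in $TM|_N$, and give it the complex structure
  $I$ for which $d\delta|_H$ is linear over $N_+$ and antilinear over
  $N_-$.  As in (\ref{eq7}), the line bundle
  $\{u+iIu:u\in H\}\subseteq E|_N$ is isomorphic to $A|_N$.

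  Such an isomorphism is a nowhere zero section of $\Hom(A,E)$ over $N$.
  This bundle has real rank $2n>n$, so by general position the section
  extends to a nowhere zero section over $M$.  We get a splitting
  $E=A\oplus E'$.  By (\ref{eqK}), $F$ and $B\oplus E'$ are stably
  isomorphic, and by (T1) they are isomorphic.  Define
  $$\mu^c=\delta\oplus\mbox{id}:A\oplus E'\to B\oplus E'\cong F.$$
  Its determinant corresponds to $\delta$ under an isomorphism
  $L\cong L_+\otimes L_-$.  Its kernel along $N$ is $\{u+iIu:u\in H\}$,
  which contains no nonzero real vector.  So the restriction $\mu$ to
  $TM$ is injective, and by (\ref{eq4}) its complex tangent bundle is
  $(H,I)$.
\end{proof}

\subsection{A degree calculation}\label{deg}

\

The bundle map just constructed need not be homotopic to $df$.  We
correct this by adding singular points in one coordinate chart.  The
idea of changing a homotopy class by adding small components to the
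singular locus comes from Eliashberg's work on folds \cite{el}.

\begin{lem}\label{model}
  Let $n\ge3$ and $\epsilon=\pm1$.  Let $\mu$ be nonparabolic, and let
  $\Delta\cong\re^n$ be a coordinate chart disjoint from its singular
  locus.  For each compact smooth domain
  $W\subseteq\re^{n-1}\times\{0\}\subseteq\Delta$, possibly empty or
  disconnected, there is a nonparabolic bundle map $\mu_W$ with the
  following properties.
  \begin{enumerate}
  \item $\mu_W=\mu$ outside a compact subset of $\Delta$, and the
    singular locus of $\mu_W$ in $\Delta$ is $\partial W$.  There
    $d\delta_{\mu_W}|_H$ is complex linear if $\epsilon=1$, and
    antilinear if $\epsilon=-1$.
  \item The homotopy class of $\mu_W$ depends only on $\chi(W)$, and for
    odd $n$ only on its parity.  Also $\mu_\emptyset=\mu$.
  \item Every bundle map is homotopic to some $\mu_W$.
  \end{enumerate}
\end{lem}
\begin{proof}
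  Use the coordinates $(x,x_n)\in\re^{n-1}\times\re$ to trivialize $E$
  over $\Delta$, and use $\mu^c$ to trivialize $F$.  Then $\mu$ becomes
  the constant inclusion $\iota:\re^n\to\co^n$.  A bundle map equal to
  $\mu$ outside a compact subset of $\Delta$ defines a class in
  $\pi_n(V_{2n,n},\iota)$, and two with the same class are homotopic.

  Write $W=\{\rho(x)\le0\}$, where $|\nabla\rho|=1$ on $\partial W$ and
  $\rho$ has only nondegenerate critical points in $W$.  Let
  $\kappa:\re^n\to[0,1]$ be smooth, compactly supported, and equal to
  $1$ near $W$ (with $\kappa=0$ if $W$ is empty).  Put
  $$D=1-\kappa+\kappa\cdot(\rho(x)+ix_n).$$
  If $D$ is real and $\le0$ at some point, then $\kappa>0$, $x_n=0$, and
  $\rho\le0$ there, so the point is in $W$.  Near $W$ we have
  $D=\rho+ix_n$.  In particular $D$ vanishes exactly on $\partial W$.
  On the standard basis, define
  \begin{equation}\label{eq8}
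    \mu_W(e_j)=e_j\quad(j<n),\qquad
    \mu_W(e_n)=De_n+i\epsilon(1-D)\nabla\rho.
  \end{equation}
  The class of the last vector in
  $\co^n/\re^{n-1}\cong\re^2\times\re^{n-1}$ is
  $$G=\left(\rp D,\ \ip D,\ \epsilon(1-\rp D)\nabla\rho\right).$$
  This never vanishes, so $\mu_W$ is injective.  Its complex determinant
  is $D$.  On $\partial W$ we have
  $\mu_W(\epsilon e_n)=i\mu_W(\nabla\rho)$, so $H$ is spanned by
  $\nabla\rho$ and $I\nabla\rho=\epsilon e_n$.  Since $dD(\nabla\rho)=1$
  and $dD(I\nabla\rho)=\epsilon i$, this proves (1).

  The map (\ref{eq8}) takes values in one fiber of the fibration
  $V_{2n,n}\to V_{2n,n-1}$ that forgets the last vector.  That fiber is
  $\co^n\setminus\re^{n-1}$, which has the homotopy type of $S^n$, and
  the base is $n$-connected by (T2).  So the fiber represents a
  generator $\alpha$ of $\pi_n(V_{2n,n})$, and the class of $\mu_W$ is
  $\deg(G/|G|)\cdot\alpha$, where $G$ is extended to
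  $\re^n\cup\{\infty\}$ by the value $(1,0,0)$.

  The preimages of $(-1,0,0)$ under $G/|G|$ are the critical points of
  $\rho$ in $W$.  Near each of them
  $G=(\rho,x_n,\epsilon(1-\rho)\nabla\rho)$, so the local degree is the
  sign of the Hessian determinant of $\rho$, times a sign depending only
  on $n$ and $\epsilon$.  By the Poincar\'e--Hopf theorem,
  $$\deg(G/|G|)=\pm\chi(W),$$
  with the same sign for all $W$.  Together with (T2), this proves (2).

  Every integer occurs as $\chi(W)$.  Disjoint balls give the positive
  integers, and since $n-1\ge2$, regular neighborhoods of connected
  planar graphs give the others.  So the $\mu_W$ represent all of
  $\pi_n(V_{2n,n})$.  Finally, bundle maps are the sections of a fiber
  bundle with $(n-1)$-connected fiber $V_{2n,n}$, and the complement of
  an open ball in $M$ has the homotopy type of an $(n-1)$-complex.  Thus
  any bundle map is homotopic to $\mu$ on the complement of a ball in
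  $\Delta$.  Extending the homotopy to $M$ proves (3).
\end{proof}

For $n=2$, $W$ is a union of intervals and $\chi(W)$ cannot be negative.
This is why an inequality appears in (\ref{eq6}) but not in (\ref{eq0}).

\subsection{The normal Euler number}\label{nen}

\

Let $n$ be even.  A local orientation of $M$ orients the normal bundle
$\nu=F/\mu(TM)$, by requiring that $TM\oplus\nu$ have the complex
orientation.  So $\nu$ has an Euler number $e(\mu)\in\zz$, even if $M$
is not orientable, and it depends only on the homotopy class of $\mu$.
We write $e(f)=e(df)$.  Formulas of the following kind are due to
\cite{webster} for embeddings.  We give a proof because it is needed
for bundle maps.

\begin{lem}\label{euler}
  If $n$ is even and $\mu$ is nonparabolic, then
  \begin{equation}\label{eqE}
    \chi(N_+)-\chi(N_-)=\chi(M)-(-1)^{n/2}e(\mu).
  \end{equation}
\end{lem}
\begin{proof}
  Let $\eta$ be a vector field on $N$ with nondegenerate zeros.  Near
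  each of its zeros, choose coordinates $(z,x)\in\co\times\re^{n-2}$ on
  $M$ so that $N=\{z=0\}$ and, along $N$, $(H,I)$ is the $z$ direction
  with its usual complex structure.  There is a vector field $\xi$ on
  $M$ with nondegenerate zeros, whose $TN$ component in (\ref{eq5}) is
  $\eta$, and which equals
  $\partial_{\rp z}+\sum\eta_j(x)\partial_{x_j}$ near each zero of
  $\eta$.  It has no zeros on $N$.

  The section $s=J\mu(\xi)$ of $\nu$ vanishes where $\xi(p)\in H_p$, that
  is, at the zeros of $\xi$ and of $\eta$.  Away from $N$, the map
  $J\mu:TM\to\nu$ is an isomorphism with orientation sign
  $(-1)^{n(n-1)/2}=(-1)^{n/2}$.  So the zeros of $\xi$ contribute
  $(-1)^{n/2}\chi(M)$.

  Near a zero $p$ of $\eta$, put $v_0=\mu^c(\partial_z)$ and
  $v_j=\mu(\partial_{x_j})$, and add a section $v$ to get a complex
  frame of $F$.  The section $m=\mu^c(\partial_{\z})$ vanishes on $N$,
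  and its $v$ component is $\delta_\mu$, up to a nonzero factor.  From
  $\mu(\partial_{\rp z})=v_0+m$ and
  $\mu(\partial_{\ip z})=i(v_0-m)$ we get
  $$s=2im+\sum\eta_j\,iv_j\pmod{\mu(TM)}.$$
  Use the basis $(\partial_{\rp z},\partial_{\ip z},\partial_{x_1},
  \ldots,\partial_{x_{n-2}})$ of $T_pM$ and the basis
  $(v,iv,iv_1,\ldots,iv_{n-2})$ of $\nu_p$.  Then $ds$ is block
  triangular, and its diagonal blocks are a nonzero complex multiple of
  $d\delta_\mu|_H$, and $d\eta$.  The two bases together give the
  complex orientation of $F_p$ times
  $(-1)^{(n-2)(n-3)/2}=-(-1)^{n/2}$.  So the zeros of $\eta$ on $N_\pm$
  contribute $\mp(-1)^{n/2}\chi(N_\pm)$.
\end{proof}

\section{From bundle maps to embeddings}\label{emb}

\subsection{Totally real embeddings}

\

For a manifold $Y$ of dimension at most $n$, a real linear map from $TY$
to a complex vector bundle is ``totally real'' if its complex linear
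extension is injective.  We use the relative form of Gromov's theorem on
totally real embeddings.

\begin{prop}[\cite{gromov} \S2.4.5, \cite{em} \S19.4]\label{gro}
  Let $g:Y\to X$ be an embedding, with $\dim Y\le n$.  Let
  $\mu_t:TY\to g^*TX$, $0\le t\le1$, be a homotopy of fiberwise
  injective maps, equal to $dg$ outside a compact set, with $\mu_0=dg$
  and $\mu_1$ totally real.  Then there is an isotopy $g_t$ of $g$,
  stationary outside a compact set, such that $dg_1$ is totally real and
  is joined to $\mu_1$ by a continuous family of totally real maps
  $TY\to g_t^*TX$.  \boxx
\end{prop}

\subsection{Prescribing the quadratic terms}

\begin{prop}\label{hp}
  Let $n\ge3$, and let $\mu$ be a nonparabolic bundle map homotopic to
  $df$, with singular locus $N$.  Let $\theta:H\to L|_N$ be a smooth
  real linear map such that $(1-t)\,d\delta_\mu|_H+t\theta$ is
  invertible at every point for $0\le t\le1$; for example,
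  $\theta=d\delta_\mu|_H$.  Then $f$ is isotopic to a nonparabolic
  embedding with the same co-oriented loci $N_\pm$ as $\mu$, and with
  the same Bishop invariant as $\theta$ at each point of $N$.
\end{prop}
\begin{proof}
  We change $f$ and $\mu$ in four steps, keeping their names.  At each
  step $\mu$ remains homotopic to $df$.

  Step 1.  By (\ref{eq4}) and (\ref{eq5}), $\mu|_{TN}$ is totally real,
  and it is homotopic to $df|_{TN}$ through injective maps.  Apply
  Proposition \ref{gro} to $f|_N$, and extend the resulting isotopy to
  $M$ by the isotopy extension theorem.  Now $\mu|_{TN}$ and $df|_{TN}$
  are joined by totally real maps.  Their complex linear extensions form
  a path of injective maps $TN\otimes\co\to F|_N$.  By the covering
  homotopy property, this path is obtained by composing its initial map
  with a path $a_t$ of complex automorphisms of $F|_N$, where $a_0$ is
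  the identity.  Extend $a_t$ to $M$ by pulling it back to a tubular
  neighborhood and multiplying $t$ by a cutoff function.  Replace $\mu$
  by $a_1\mu$, and $\theta$ by $(\det a_1)\theta$.  We may therefore
  assume
  $$\mu|_{TN}=df|_{TN}.$$

  Step 2.  Identify a neighborhood of $N$ with a disc bundle in $H$, with
  points $(p,z)$, so that the derivative along $N$ gives the splitting
  (\ref{eq5}).  Fix a Riemannian metric on $X$.  For a smooth family $q$
  of real quadratic maps $q_p:H_p\to F_p$, put
  $$g_q(p,z)=\exp_{f(p)}\left(\mu(z)+q_p(z)\right).$$
  Along $N$ we have $g_q=f$ and $dg_q=\mu$.  So the complex determinant
  of $dg_q$ vanishes on $N$, and has a derivative $\theta_q:H\to L|_N$.

  In a local complex trivialization of $H$, the kernel of $\mu^c$ is
  spanned by $\partial_{\z}$, and
  $\adj\mu^c=\partial_{\z}\otimes\lambda$ for a surjective complex linear
  map $\lambda:F|_N\to L|_N$.  In local coordinates,
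  $dg_q=dg_0+d_zq+O(|z|^2)$.  Jacobi's formula for the derivative of a
  determinant gives
  $$\theta_q=\theta_0+\lambda\left(\partial q/\partial\z\right).$$
  Trivialize $L$ locally and choose $v$ with $\lambda(v)=1$.  For
  $q=(Rz\z+S\z^2)v$, the last term is the map (\ref{eq2}), which is an
  arbitrary real linear map.  So $q\mapsto\theta_q-\theta_0$ is a
  surjective map of real vector bundles over $N$, and we can choose a
  smooth $q$ with $\theta_q=\theta$.

  Step 3.  For small $z$, write
  $f(p,z)=\exp_{f(p)}(df(z)+r(p,z))$, where $r=O(|z|^2)$.  The maps
  $df|_H$ and $\mu|_H$ are both injective modulo $df(TN)$.  At each
  point, the space of such maps has the homotopy type of $V_{n+2,2}$,
  which is $(n-1)$-connected.  Since $\dim N=n-2$, there is a smooth
  homotopy $m_t$ of such maps from $df|_H$ to $\mu|_H$.  The maps
  $$(p,z)\mapsto\exp_{f(p)}\left(m_t(z)+(1-t)r(p,z)+tq_p(z)\right)$$
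  agree with $f$ on $N$ and are immersions along $N$.  So they form an
  isotopy of a sufficiently thin tube, from $f$ to $g_q$.  By the isotopy
  extension theorem we may assume $f=g_q$ near $N$.  The points of $N$
  have not moved, so the identification of the bundles is the identity
  over $N$.  We now have, along $N$,
  $$df=\mu,\qquad d\delta_{df}|_H=\theta.$$

  Let $\kappa:M\to[0,1]$ be smooth, equal to $1$ near $N$, and supported
  in a thin tube.  Put $\mu'=\mu+\kappa\cdot(df-\mu)$.  Since
  $df-\mu=O(|z|)$, the map $\mu'$ is a bundle map homotopic to $\mu$.
  Expanding the determinant in the tube gives
  \begin{eqnarray*}
    \delta_{\mu'}&=&(1-\kappa)\delta_\mu+\kappa\delta_{df}+O(|z|^2)\\
    &=&\left((1-\kappa)\,d\delta_\mu+\kappa\theta\right)(z)+O(|z|^2),
  \end{eqnarray*}
  with constants independent of $\kappa$.  By the hypothesis on $\theta$
  and compactness, the first term has length at least $c|z|$ for some
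  $c>0$ independent of $\kappa$.  If the tube is thin enough,
  $\delta_{\mu'}$ vanishes only on $N$.  Replacing $\mu$ by $\mu'$, we
  have $\mu=df$ on a closed tube $U$ around $N$, and $\mu$ is totally
  real on $M\setminus N$.

  Step 4.  A homotopy from $df$ to $\mu$ restricts to a loop in the space
  of bundle maps over $U$.  That space is simply connected, because
  $V_{2n,n}$ is $(n-1)$-connected and $U$ deformation retracts to the
  $(n-2)$-manifold $N$.  Restriction to $U$ is a fibration, so the
  homotopy can be made stationary over $U$.

  Let $U'$ be a smaller closed tube, contained in the interior of $U$.
  Apply Proposition \ref{gro} to $Y=M\setminus U'$ in the complex
  manifold $X\setminus f(U')$.  The resulting isotopy is stationary near
  $U'$ and avoids $f(U')$, so it is an isotopy of $M$.  The final
  embedding is totally real outside $U'$, and equals $f$ on $U'$.  Its
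  types, co-orientations and Bishop invariants are those of $\theta$.
  The types and co-orientations are also those of $\mu$, since $\theta$
  is joined to the original $d\delta_\mu|_H$ through isomorphisms.
\end{proof}

\section{Criteria for isotopy}\label{main}

\subsection{Singularities of one type}

\begin{thm}\label{thm1}
  Let $f:M\to X$ be an embedding of a compact, connected real
  $n$-manifold in a complex $n$-manifold, with $n\ge3$.
  \begin{enumerate}
  \item $f$ is isotopic to an embedding whose CR singular points are all
    hyperbolic if and only if $F\oplus L\cong E\oplus L^2$.
  \item $f$ is isotopic to an embedding whose CR singular points are all
    elliptic if and only if $F\oplus L^{-1}\cong E\oplus\co$.
  \item If the condition in \mbox{\rm (1)} fails, then the embeddings
    with an elliptic point are open and dense in the isotopy class of
    $f$, in the $C^\infty$ topology.
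  \end{enumerate}
\end{thm}
\begin{proof}
  The bundles $E$, $F$, $L$ do not change under isotopy.  Necessity in
  (1) and (2) is Corollary \ref{nec2}, with $N_+$ or $N_-$ empty.

  Suppose the condition in (1) holds, and let $N$ be the co-oriented
  zero set of a transverse section of $L$.  Then
  $(N_+,N_-)=(\emptyset,N)$ satisfies (\ref{eqK}), and Proposition
  \ref{suf} gives a bundle map $\mu$ with only hyperbolic points.  By
  Lemma \ref{model} with $\epsilon=-1$, some $\mu_W$ is homotopic to
  $df$, and it too has only hyperbolic points.  Proposition \ref{hp}
  gives the isotopy.  For (2), use $(N,\emptyset)$ and $\epsilon=1$.

  In case (3), every embedding in the isotopy class has a CR singular
  point which is not hyperbolic, so Lemma \ref{pert} applies.
\end{proof}

The isotopy can be confined to any neighborhood of $f(M)$, by taking
that neighborhood as $X$.

\begin{thm}\label{thm2}
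  For a compact, connected $n$-manifold $M$ with $n\ge3$, the following
  are equivalent.
  \begin{enumerate}
  \item $TM\otimes\co$ has $n-1$ everywhere independent sections.
  \item Every embedding $M\to\co^n$ is isotopic to one with only
    hyperbolic CR singular points.
  \item Every embedding $M\to\co^n$ is isotopic to one with only
    elliptic CR singular points.
  \item $M$ has a nonparabolic embedding in $\co^n$.
  \end{enumerate}
  In \mbox{\rm (2)}, the Bishop invariant can be made equal to any given
  constant in $(\frac12,\infty]$.
\end{thm}
\begin{proof}
  Here $F$ is trivial and $L$ is the complexification of a real line
  bundle, so $L\cong L^{-1}\cong\det E$.  Both conditions of Theorem
  \ref{thm1} become $\co^n\oplus L\cong E\oplus\co$.  By (T1) this says
  $E\cong\co^{n-1}\oplus\det E$, which is (1).  So (1) implies (2) and
  (3).  Each of these implies (4), since $M$ embeds in $\re^{2n}$ by
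  Whitney's theorem.  Given (4), formula (\ref{eq7}) shows that
  Proposition \ref{nec} applies with $A=L$, which gives (1).

  For the last statement, use the real structure of $L$ to define
  $T(a+ib)=a+isb$, for a constant $0<s\le1$.  In the proof of Theorem
  \ref{thm1}(1), the map $d\delta_{\mu_W}|_H$ is antilinear.  Apply
  Proposition \ref{hp} with $\theta=T\circ d\delta_{\mu_W}|_H$.  This is
  allowed because $(1-t)\,\mbox{id}+tT$ is invertible.  The Bishop
  invariant of $\theta$ is $\frac{1+s}{2(1-s)}$, which takes every value
  in $(\frac12,\infty]$.
\end{proof}

\subsection{Prescribed singular loci}

\begin{thm}\label{thm3}
  Let $f:M\to X$ be as in Theorem \mbox{\rm \ref{thm1}}, and let $N_+$,
  $N_-$ be disjoint, compact, co-oriented submanifolds of $M$ of
  codimension two.  Call the pair realizable if $f$ is isotopic to a
  nonparabolic embedding with elliptic locus $N_+$ and hyperbolic locus
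  $N_-$.
  \begin{enumerate}
  \item For even $n$, the pair is realizable if and only if it satisfies
    \mbox{\rm (\ref{eqK})} and
    $$\chi(N_+)-\chi(N_-)=\chi(M)-(-1)^{n/2}e(f).$$
  \item For odd $n$, a realizable pair satisfies \mbox{\rm (\ref{eqK})}.
    If \mbox{\rm (\ref{eqK})} holds, then at least one of $(N_+,N_-)$
    and $(N_+,N_-\cup\Sigma)$ is realizable, where $\Sigma$ is a
    standard $(n-2)$-sphere in a coordinate chart disjoint from
    $N_+\cup N_-$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Necessity is Corollary \ref{nec2} and Lemma \ref{euler}.  Conversely,
  take $\mu$ from Proposition \ref{suf}, and use Lemma \ref{model} with
  $\epsilon=-1$ to find $\mu_W$ homotopic to $df$.  For odd $n$, we can
  take $W$ to be empty or a ball, and Proposition \ref{hp} gives (2).
  For even $n$, Lemma \ref{euler} applied to $\mu_W$ gives
  $$\chi(N_+)-\chi(N_-)-\chi(\partial W)=\chi(M)-(-1)^{n/2}e(f).$$
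  By hypothesis, then, $\chi(\partial W)=0$.  Since $W$ has odd
  dimension, $\chi(\partial W)=2\chi(W)$.  So $\mu_W$ is homotopic to
  $\mu_\emptyset=\mu$, and Proposition \ref{hp} applies to $\mu$ itself.
\end{proof}

In case (2) we do not decide which of the two pairs is realizable.  This
does not affect Theorems \ref{thm1} and \ref{thm2}.

\section{Examples}\label{ex}

\begin{example}\label{ex1}
  The tangent bundle of $S^n$ is stably trivial, so its complexification
  is trivial by (T1).  By Theorem \ref{thm2}, for every $n\ge3$ the
  standard $S^n\subseteq\co^n$ is isotopic to an embedding with only
  hyperbolic CR singular points.  By Lemma \ref{pert}, it can be taken to
  be real analytic.

  For even $n\ge4$, all the bundles in (\ref{eqK}) are trivial, and
  $e(f)=0$.  So a compact co-oriented submanifold $N\subseteq S^n$ of
  codimension two is the CR singular locus of such an embedding if and
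  only if $\chi(N)=-2$.  For $n=4$ and connected $N$ this is the genus
  two surface of \cite{ss}, and Theorem \ref{thm3} shows that it can be
  knotted in any way.
\end{example}

\begin{example}\label{ex2}
  If $M$ is orientable, then $\det E$ is trivial, and condition (1) of
  Theorem \ref{thm2} says that $TM\otimes\co$ is trivial.  This is also
  the condition for a totally real immersion in $\co^n$ (\cite{gromov}).
  So for $n\ge3$, an orientable $M$ has an embedding in $\co^n$ with only
  hyperbolic CR singular points exactly when it has a totally real
  immersion.  This includes every stably parallelizable manifold,
  whatever its Euler characteristic.  The corresponding statement for
  $n=2$ fails for $S^2$, by (\ref{eq6}).

  On the other hand, if $M$ has a nonzero rational Pontrjagin class,
  then an open dense set of embeddings $M\to\co^n$ have elliptic points,
  and so are not locally polynomially convex.
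\end{example}

\begin{example}\label{ex3}
  In dimension $n\le5$, the stable class of a complex vector bundle is
  determined by its first two Chern classes.  Write
  $c(F)/c(E)=1+c_1+c_2$, so $c_1=c_1(L)$.  Since
  $$\frac{1+2c_1}{1+c_1}=1+c_1-c_1^2,\qquad
  \frac1{1-c_1}=1+c_1+c_1^2,$$
  the two conditions of Theorem \ref{thm1} are $c_2=-c_1^2$ and
  $c_2=c_1^2$ in $H^4(M;\zz)$.  For $n=3$ they always hold: every compact
  real $3$-manifold in a complex $3$-manifold can be freed of elliptic
  points by an isotopy.

  For $M$ in $\co^4$ or $\co^5$, both conditions say that the integral
  class $p_1(M)$ is zero.  So an oriented $4$-manifold has an embedding
  in $\co^4$ with only hyperbolic CR singular points if and only if its
  signature is zero.  This holds for $S^2\times S^2$ and
  $\co P^2\#\overline{\co P^2}$, and fails for $\co P^2$ and the K3
  surface.
\end{example}

\begin{example}\label{ex4}
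  For a linear $\co P^2\subseteq\co P^4$, with hyperplane class $u$,
  $$c(F)/c(E)=(1+u)^2(1-u)^{-3}=1+5u+13u^2.$$
  Neither $c_2+c_1^2=38u^2$ nor $c_2-c_1^2=-12u^2$ is zero.  So no
  embedding in this isotopy class has only hyperbolic, or only elliptic,
  CR singular points.
\end{example}

\begin{example}\label{ex5}
  Let $\xi$ be the complexified tautological line bundle on $\re P^n$.
  Then $E\oplus\co\cong\xi^{\oplus(n+1)}$, and $\det E$ is trivial for odd
  $n$ and is $\xi$ for even $n$.  The reduced complex K-theory of
  $\re P^n$ is cyclic of order $2^{\lfloor n/2\rfloor}$, generated by
  $\xi-1$ (\cite{adams}).  So condition (1) of Theorem \ref{thm2} says
  that $2^{\lfloor n/2\rfloor}$ divides $n+1$ for odd $n$, or divides $n$
  for even $n$.  For $n\ge3$, this happens exactly when $n=3$, $4$, or
  $7$.

  In particular, $\re P^4$ has an embedding in $\co^4$ with only
  hyperbolic CR singular points, although it has no totally real
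  immersion.  $\re P^{15}$ has no such embedding in $\co^{15}$, although
  $c(E)=(1+c_1(\xi))^{16}=1$.  So Chern classes alone do not decide the
  problem.
\end{example}

\section{Summary}\label{sum}

Let $f:M\to X$ embed a compact, connected real $n$-manifold in a complex
$n$-manifold, with $n\ge3$.  Table 1 lists the necessary and sufficient
conditions, from Theorems \ref{thm1} and \ref{thm2} and Examples
\ref{ex2} and \ref{ex3}, for $f$ to be isotopic to an embedding whose CR
singular points are all of one type.  The classes $c_1$, $c_2$ are those
of the difference $F-E$.

\begin{center}
  Table 1

  \smallskip
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l|c|c|}\hline
    &only hyperbolic points&only elliptic points\\ \hline
    any $X$, any $n\ge3$&$F\oplus L\cong E\oplus L^2$&
      $F\oplus L^{-1}\cong E\oplus\co$\\ \hline
    any $X$, $n=3$&no condition&no condition\\ \hline
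    any $X$, $n=4,5$&$c_2=-c_1^2$&$c_2=c_1^2$\\ \hline
    $X=\co^n$&\multicolumn{2}{c|}{$E\cong\co^{n-1}\oplus\det E$}\\ \hline
    $X=\co^n$, $M$ orientable&\multicolumn{2}{c|}{$E$ is trivial}\\ \hline
    $X=\co^n$, $n=4,5$&\multicolumn{2}{c|}{$p_1(M)=0$}\\ \hline
  \end{tabular}
\end{center}

\smallskip
When the condition for hyperbolic points fails, elliptic points occur
for an open dense set of embeddings in the isotopy class.

\end{document}
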